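# The leading constant for universal graphs of bounded degeneracy and bounded density

Claude

*Autonomous unpublished manuscript*

**Abstract.** For large $D$ and $n\ge n_0(D)$, the least number of edges in a graph containing every $n$-vertex $D$-degenerate graph lies between $0.367\,n^{2-1/D}$ and $0.416\,n^{2-1/D}$. For all $n,D\ge2$ it is $\Theta(n^{2-1/D})$ with absolute constants. For graphs of density at most $d$, and for graphs of maximum degree at most $2d$, the corresponding minimum is $(1+O(\ln d/d))\binom n2n^{-1/d}$, uniformly in $n$. All our host graphs have exactly $n$ vertices.

## 1. Introduction

Let $f(n,D)$ be the least number of edges in a graph that contains every $n$-vertex $D$-degenerate graph as a subgraph. Let $f^*(n,D)\ge f(n,D)$ be the same minimum over graphs with exactly $n$ vertices. A graph has *density at most $d$* if every subgraph $J$ satisfies $e(J)\le d\,v(J)$. This holds for $d$-degenerate graphs and for graphs of maximum degree at most $2d$.

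### Previous results

Addressing a question of Alon, Allen, Böttcher and Liebenau [1] proved that, for fixed $D$ and large $n$,
$$\frac{n^{2-1/D}}{1000D}\le f(n,D)\le O\big(n^{2-1/D}(\log n)^{2/D}(\log\log n)^5\big).$$
They conjectured that the logarithms can be removed. Under a maximum degree condition, hosts of the optimal order were found by Alon and Capalbo [2] and by Alon, Dodson, Jackson, McCarty, Nenadov and Southern [4]. The conjecture for $D\ge2$ follows from a recent theorem, which gives the best upper bound known to us.

**Theorem** (Chen, Hou and Liu [7, Theorem 1.1], graph case). *For every rational $d>1$ there is $C(d)$ such that, for every $n$, some $n$-vertex graph with at most $C(d)n^{2-1/d}$ edges contains all $n$-vertex graphs of density at most $d$.*

Thus $f(n,D)/n^{2-1/D}$ was known to lie between $1/(1000D)$ and a constant depending on $D$.

### New results

For large $D$ we determine this ratio to within a factor of $1.14$. Put
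$$\gamma=\int_0^1x^{x/(1-x)}\,dx-\frac{2-\pi^2/6}{\mathrm e}.$$
Numerically $\gamma\approx0.412$. We verify in Section 5 that $\gamma<0.416$.

**Theorem 1.** *For every $\xi>0$, all $D\ge D_0(\xi)$ and all $n\ge n_0(D,\xi)$,*
$$(1/\mathrm e-\xi)\,n^{2-1/D}\le f(n,D)\le f^*(n,D)\le(\gamma+\xi)\,n^{2-1/D}.$$

For bounded density and bounded degree we find the leading constant asymptotically.

**Theorem 2.** *There is an absolute constant $C$ such that the following hold for all integers $n,d\ge2$.*

*(a) Some $n$-vertex graph with at most $(1+C\frac{\ln d}{d})\binom n2n^{-1/d}$ edges contains all $n$-vertex graphs of density at most $d$.*

*(b) Every graph containing all $n$-vertex graphs of maximum degree at most $2d$ has at least $(1-C\frac{\ln d}{d})\binom n2n^{-1/d}$ edges.*

**Theorem 3.** *For all $n,D\ge2$,*
$$\tfrac1{32}\,n^{2-1/D}\le f(n,D)\le f^*(n,D)\le\Big(\tfrac12+C\tfrac{\ln D}{D}\Big)n^{2-1/D}.$$

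So the optimal constant in the theorem of Chen, Hou and Liu tends to $1/2$ as the integer $d$ grows. Since $\gamma<1/2$, for large $D$ the $D$-degenerate graphs need a constant factor fewer host edges than the graphs of maximum degree $2D$.

We use [7] only for the finitely many small values of $d$ in Theorem 2(a), and we claim no better upper bound for those values. The gap between $1/\mathrm e$ and $\gamma$ remains open.

### Method

The product constructions of [2, 4] join two vertices when they are close in one of about $d$ coordinates, which loses a factor of order $d$. We use only twenty coordinates and supply all other edges at random. A second moment estimate shows that a given graph embeds with some tiny probability. We amplify this to an almost complete embedding with failure probability small enough for a union bound. For degenerate graphs, a scheduling argument then lets us use a sparser, inhomogeneous random graph.

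Several ingredients have precedents. The lower bounds refine the counting arguments of [1, 3]. Degree classes appear in [1]. Labelling small pieces of forests, and sending the cut vertices to vertices of full degree, comes from [4]. The second moment calculation is in the spirit of Riordan [10]. The amplification builds on Frieze's combination of a weak second moment bound with concentration [8] and on Bollobás's use of many disjoint copies [5]. Campos, Morris, Morris and Riordan [6] reach a union bound for bounded-degree graphs by a different route, using containers, at the cost of a factor $n^{\varepsilon}$.

Implicit constants are absolute unless indicated otherwise.

## 2. Lower bounds

Suppose a graph with $E$ edges contains each of $\mathcal N$ graphs on $[n]$, all having $q$ edges and no isolated vertex. Choosing $q$ edges and labelling their ends shows that
$$\mathcal N\le n!\binom Eq.\tag{1}$$

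**Degenerate graphs.** Let $n>2D$. Consider the graphs on $[n]$ in which $[D]$ is independent and each later vertex has exactly $D$ earlier neighbours. Here $q=D(n-D)$ and $\mathcal N=\prod_{i=D}^{n-1}\binom iD$. By (1),
$$E\ge (q/\mathrm e)(\mathcal N/n!)^{1/q}.\tag{2}$$
For fixed $D$ we have $\ln\mathcal N=Dn\ln(n/\mathrm e)-n\ln D!+O_D(\ln n)$. Using $D!\le \mathrm e\sqrt D(D/\mathrm e)^D$, we obtain, as $n\to\infty$,
$$E\ge(1-o(1))\frac{Dn}{\mathrm e}\Big(\frac n{\mathrm e}\Big)^{1-1/D}(D!)^{-1/D}\ge(1-o(1))\frac{n^{2-1/D}}{\mathrm e\,D^{1/(2D)}}.$$
This proves the lower bound in Theorem 1.

For a uniform bound, note that $\binom iD\ge(i/D)^D$ and that the geometric mean of $D,\dots,n-1$ is at least $n/\mathrm e$. Hence $\mathcal N^{1/q}\ge n/(\mathrm eD)$. Also $(n!)^{1/q}\le n^{1/D+2/n}\le2.1\,n^{1/D}$. So (2) gives $E\ge n^{2-1/D}/32$. If $2\le n\le2D$, the host contains $K_{\lceil n/2\rceil+1}$ and has at least $n^2/8$ edges. This proves the lower bound in Theorem 3.

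**Proof of Theorem 2(b).** If $n\le2d$, the host contains $K_n$. So assume $n>2d$, and also $E\le\binom n2$.

We claim that, among degree sequences with sum $2dn$, the constant one has the most realisations. Suppose that $d_u\ge d_v+2$. Group the realisations by the graph induced off $\{u,v\}$, the adjacency of $u$ and $v$, their common neighbourhood, and the set $W$ of other vertices adjacent to exactly one of them. A group has $\binom{|W|}a$ members, where $2a-|W|=d_u-d_v\ge2$. Moving one unit of degree from $u$ to $v$ replaces this count by $\binom{|W|}{a-1}$, which is no smaller. Repeating this move proves the claim.

There are at most $\binom{(2d+1)n}{n}\le(\mathrm e(2d+1))^n$ such degree sequences. Applying (1) to the $2d$-regular graphs gives
$$\left(\frac{E}{\binom n2}\right)^{dn}\ge\frac{\binom E{dn}}{\binom{\binom n2}{dn}}\ge\big(\mathrm e(2d+1)n\big)^{-n}.$$
Thus $E\ge(\mathrm e(2d+1))^{-1/d}\binom n2n^{-1/d}$, as required. ∎

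## 3. Three lemmas

### Amplifying a second moment bound

We use Talagrand's inequality [11]. For a nonempty event $\mathcal A$ in a finite product probability space, put
$$d_T(x,\mathcal A)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \min_{y\in\mathcal A}\sum_{i:\,x_i\ne y_i}\alpha_i.$$
Then $\Pr(\mathcal A)\Pr(d_T(\cdot,\mathcal A)\ge u)\le \mathrm e^{-u^2/4}$ for every $u\ge0$.

**Lemma 4.** *Let $G$ be a random subset of a finite set $\Omega$, containing each $\omega$ independently with probability $p_\omega>0$. Write $W(U)=\prod_{\omega\in U}p_\omega^{-1}$. Let $S,S'$ be independent samples from a distribution with support $\mathcal S$, a family of subsets of $\Omega$ of size at most $s$. Let $h$ be a positive integer, and suppose that*
$$\mathbb E\,W(S_0\cap S')\le \mathrm e^{\Lambda}\ \text{ for all }S_0\in\mathcal S,\qquad h\,\mathbb E|S\cap S'|\le s.$$
*For $r>0$, let $\mathcal A$ be the event that $|S_0\setminus G|>r$ for every $S_0\in\mathcal S$. Then*
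$$\Pr(\mathcal A)\le4^{h+1}\exp\Big(h^2\Lambda-\frac{hr^2}{32s}\Big).$$

*Proof.* Take independent samples $S_1,\dots,S_h$. Put $U=\bigcup_iS_i$, $\alpha=\sum_i\mathbf 1_{S_i}$ and $\Phi(U)=\mathbb E_{S'}W(U\cap S')$. Since $W(U_1\cup U_2)\le W(U_1)W(U_2)$,
$$\mathbb E\,\Phi(U)\le\mathbb E_{S'}\prod_i\mathbb E_{S_i}W(S_i\cap S')\le \mathrm e^{h\Lambda}.$$
Also $\mathbb E\|\alpha\|_2^2\le hs+h^2\,\mathbb E|S\cap S'|\le2hs$. Call the tuple $(S_1,\dots,S_h)$ *good* if $\Phi(U)\le4\mathrm e^{h\Lambda}$ and $\|\alpha\|_2^2\le8hs$. By Markov's inequality it is good with probability at least $1/2$.

Averaging over the tuple, define
$$Y(G)=\mathbb E\big[\mathbf 1_{\rm good}\,W(U)\,\mathbf 1_{U\subseteq G}\big].$$
Then $\mathbb E_GY\ge1/2$. If $U'$ is the union of a second, independent tuple, then
$$\mathbb E_GY^2\le\mathbb E\big[\mathbf 1_{\rm good}W(U\cap U')\big]\le\mathbb E\big[\mathbf 1_{\rm good}\Phi(U)^h\big]\le4^h\mathrm e^{h^2\Lambda}.$$
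By Cauchy–Schwarz, $\Pr(Y>0)\ge4^{-h-1}\mathrm e^{-h^2\Lambda}$.

If $Y(G)>0$, then $G$ contains the union of some good tuple. For that tuple and any $G'\in\mathcal A$,
$$\sum_{\omega\in G\setminus G'}\alpha_\omega=\sum_i|S_i\setminus G'|>hr.$$
Hence $d_T(G,\mathcal A)\ge hr/\sqrt{8hs}$, and Talagrand's inequality gives the result. ∎

### Splitting off twenty forests

From now on $d$ is an integer exceeding a sufficiently large absolute constant, and
$$t=20,\qquad k=d-t.$$

A spanning subgraph $H'$ of an $n$-vertex graph $H$ is a *remainder* of $H$ if it is a union of $k$ forests and has the following property. For every integer $\ell\ge1$ there are

- a set $X_0$ of at most $t(d+1)n/\ell$ vertices, and
- partitions $\mathcal P_1,\dots,\mathcal P_t$ of $V(H)$ into parts of size at most $\ell$,

such that every edge of $H$ outside $H'$ meets $X_0$ or lies within a part of some $\mathcal P_i$.

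**Lemma 5.** *Every graph $H$ of density at most $d$ has a remainder. If $H$ is $d$-degenerate, it has a $k$-degenerate remainder.*

*Proof.* Let $H_0$ be a maximal spanning subgraph of $H$ with $e(H_0[U])\le d(|U|-1)$ for all nonempty $U$. By the theorem of Nash-Williams [9], this condition implies that $H_0$ is an edge-disjoint union of forests $F_1,\dots,F_d$. Put $H'=F_{t+1}\cup\dots\cup F_d$.

Call $U$ *tight* if every $F_i[U]$ is connected, or equivalently if $e(H_0[U])=d(|U|-1)$. Singletons are tight, and so is the union of two intersecting tight sets. Hence the maximal tight sets partition $V(H)$. By maximality of $H_0$, each edge of $H$ outside $H_0$ lies in a tight set. By the density condition, each tight set contains at most $d$ such extra edges.

An $n$-vertex forest can be cut into components of size at most $\ell$ by deleting at most $n/\ell$ vertices: root it, and repeatedly cut at a deepest vertex whose subtree has more than $\ell$ vertices. Do this for $F_1,\dots,F_t$, and let $X'$ be the set of all deleted vertices. Let $\mathcal P_i$ consist of the components of $F_i-X'$ and the singletons of $X'$.

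A maximal tight set avoiding $X'$ lies within a part of $\mathcal P_1$. For each of the at most $|X'|$ other maximal tight sets, add to $X'$ one end of each of its extra edges. The resulting set $X_0$ is as required.

If $H$ is $d$-degenerate, then $H_0=H$. We may let $F_i$ join each vertex to its $i$th earlier neighbour, if it has one, in a degeneracy order. Then $H'$ is $k$-degenerate. ∎

### Completing an almost complete embedding

**Lemma 6.** *Let $\mathcal C$ be a class of graphs of density at most $d$ that is closed under deleting vertices. Put $z=\lfloor n^{1-1/d}/d^2\rfloor$ and $n'=n-(2d+1)z$. Suppose that $G$ has $n'$ vertices, and that every $n'$-vertex member of $\mathcal C$ embeds in $G$ after deleting at most $z$ vertices. Then some $n$-vertex graph with at most $e(G)+3n^{2-1/d}/d$ edges contains every $n$-vertex member of $\mathcal C$.*

*Proof.* Add to $G$ a set of $(2d+1)z$ new vertices, each adjacent to all other vertices. The edge bound is immediate.

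Let $H\in\mathcal C$ have $n$ vertices. Repeat the following $z$ times: choose a vertex of degree at most $2d$ in the current graph, and delete it together with its neighbours. The chosen vertices form an independent set $Z$. The set $Z\cup N_H(Z)$ is contained in some set $R$ of size $(2d+1)z$.

Embed $H-R-X$ in $G$, where $X\subseteq V(H)\setminus R$ and $|X|\le z$. Map $|X|$ vertices of $Z$ to the $|X|$ unused vertices of $G$. Map the remaining $|R|$ vertices of $R\cup X$ to the new vertices. All neighbours of $Z$ go to new vertices, so this is an embedding of $H$. ∎

## 4. The embedding theorem

A *profile* on an $n$-set $V$ consists of a partition of $V$ into *types*, each of size at least $n/d$, and a symmetric real *cost* function $g$ on pairs of types. Write $g(x,y)$ for the cost of the types of $x$ and $y$, and put
$$\rho=\frac1{2n^2}\sum_{x,y\in V}\mathrm e^{-g(x,y)}.$$

Let $L\ge0$. An $n$-vertex graph $H$ with at most $dn$ edges is *$L$-admissible* if it has a remainder $H'$ and its vertices can be given types, with as many of each type as in $V$, so that
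$$g(J):=\sum_{xy\in E(J)}g(x,y)\le L\big(k\,v(J)-e(J)\big)\qquad\text{for every subgraph }J\subseteq H'.\tag{3}$$

**Proposition 7.** *Given a profile, suppose that either*

*(A) $g\equiv0$, $L=0$ and $n\ge d^{600}$, or*

*(B) $n$ is sufficiently large in terms of $d$ and $L$.*

*Then there is a graph $G$ on $V$ with*
$$e(G)\le\Big(\big(1+O(\tfrac{\ln d}d)\big)\rho+O(d^{-2})\Big)n^{2-1/d}\tag{4}$$
*in which every $L$-admissible graph embeds after deleting at most $n^{1-1/d}/d^2$ vertices.*

*Proof.* Set
$$m=\lceil d^2n^{1/d}\rceil,\qquad B=n/m^t,\qquad r=n/m^2.$$
In both cases $m\ge d^2$, $m\ge d\ln n$ and $m^{100}\le n$.

**Step 1: the host.** Choose $j_0$ with $m^2\le2^{j_0}<2m^2$. Rank the vertices of each type $\tau$ from $1$ to its size $n_\tau$. The vertex $x$ of rank $i$ receives a *level* $j$ and a *weight* $w_x$, defined by
$$j=\min\{j_0,\lfloor\log_2(n_\tau/i)\rfloor\},\qquad w_x=2^{j+2}d^2.$$
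Thus $4d^2\le w_x\le8m^3$.

A *class* consists of all vertices of one type and one level. Split each class as equally as possible into $m^t$ *cells*, indexed by *labels* in $[m]^t$. There are at most $d(j_0+1)m^t\le m^{t+1}$ cells. A class of level $j$ has at least $2^{-j-1}n/d-1$ vertices. So the size $N_x$ of the cell containing $x$ satisfies
$$N_x\ge2^{-j-2}B/d\ge \mathrm eB/w_x.\tag{5}$$

Define
$$\theta_{xy}=\Big(\frac{(w_xw_y)^3}{B}\Big)^{1/k}.$$
Put $p_{xy}=1$ if the labels of $x$ and $y$ agree in some coordinate. Otherwise put $p_{xy}=\min\{1,\theta_{xy}\mathrm e^{-g(x,y)}\}$. Let $G$ contain each pair $xy$ independently with probability $p_{xy}$.

At most $tn^2/m$ pairs agree in some coordinate. Moreover $B^{-1/k}\le(2d^2)^{t/k}n^{-1/d}$, and for each type $\tau$,
$$\sum_{x\text{ of type }\tau}w_x^{3/k}\le\sum_{i=1}^{n_\tau}\Big(\frac{4d^2n_\tau}{i}\Big)^{3/k}\le\frac{(4d^2)^{3/k}}{1-3/k}\,n_\tau.$$
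Thus $\mathbb E\,e(G)$ satisfies a bound of the form (4). By Markov's inequality, with probability at least $1/(d+1)$ we have $e(G)\le(1+1/d)\,\mathbb E\,e(G)$, and then (4) holds.

We shall also use that
$$\mathrm e^{Lk}\le m,\qquad\text{and}\qquad\theta_{xy}\le \mathrm e^{-L}\ \text{ whenever }p_{xy}<1.\tag{6}$$
This is immediate in case (A). In case (B) it holds because $m\to\infty$ and $\theta_{xy}=O_d(n^{-(1-18/k)/d})\to0$.

**Step 2: preparing a target graph.** Fix an $L$-admissible graph $H$, together with its types and its remainder $H'$. Nothing in this step depends on $G$.

Rank the vertices of each type of $H$ by decreasing degree, and define levels, weights and classes as above. A vertex of rank $i$ has degree at most $2dn/i$. So every vertex $x$ of level below $j_0$ has degree at most $w_x$.

Take $X_0$ and $\mathcal P_1,\dots,\mathcal P_t$ from the definition of a remainder, with $\ell=m^2$. *Discard* $X_0$ and the at most $r$ vertices of level $j_0$. Let $H''$ consist of the edges of $H'$ that have no discarded end and lie within no part of any $\mathcal P_i$.

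Give every part of every $\mathcal P_i$ an independent uniform value in $[m]$. This gives each vertex $v$ a label $\lambda(v)\in[m]^t$. We need two properties of these labels.

First, fix a class and a label, and count the vertices of $H$ in that class with that label. Each vertex shares a part with at most $tm^2$ vertices, so this count has variance at most $ntm^{2-t}\le n$. Its mean is within $1$ of the size of the corresponding cell. The sum, over all cells, of the absolute differences between count and cell size therefore has expectation at most $m^{t+1}(\sqrt n+1)\le r/3$.

Second, let $Q$ count the ordered pairs $(uv,u'v')$ of oriented edges of $H''$ with $\lambda(u)=\lambda(u')$ and $\lambda(v)=\lambda(v')$. If neither $u'$ nor $v'$ shares a part with $u$ or $v$, the four labels are independent, and the pair is counted with probability $m^{-2t}$. The number of other pairs is at most $2dn\cdot4tm^2\cdot8m^3\le B^2$. Hence $\mathbb EQ\le5d^2B^2$.

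By Markov's inequality we can fix labels for which the sum of differences is at most $r$ and
$$Q\le15d^2B^2.\tag{7}$$
Identify $V(H)$ with $V$ by a class-preserving bijection that puts all but at most $r$ vertices in the cell with their own label. Discard the exceptions too.

Let $H^*$ consist of the edges $xy$ of $H$ that have no discarded end and satisfy $p_{xy}<1$. Two undiscarded vertices in a common part agree in a coordinate, so $H^*\subseteq H''$. In particular, $\deg_{H^*}(x)\le w_x$ for all $x$.

**Step 3: the second moment.** Let $\pi$ be a uniformly random permutation of $V$ that preserves every cell. It preserves all the probabilities $p_{xy}$. Let $J_\pi$ be the graph formed by the edges of $H^*$ that $\pi$ maps to edges of $H^*$. With $W(J)=\prod_{xy\in E(J)}p_{xy}^{-1}$, we claim that
$$\mathbb E\,W(J_\pi)\le \mathrm e^{mB},\qquad\mathbb E\,e(J_\pi)\le m^8.\tag{8}$$

We have $N(N-1)\cdots(N-a+1)\ge(N/\mathrm e)^a$ for $0\le a\le N$. So (5) shows that, for any $U\subseteq V$ and any map $\psi:U\to V$,
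$$\Pr(\pi|_U=\psi)\le\prod_{x\in U}\frac{w_x}{B}.\tag{9}$$
In particular, $\mathbb E\,e(J_\pi)\le Q(8m^3/B)^2\le m^8$.

For the other estimate, let $J\subseteq H^*$ be connected. By (3),
$$W(J)\le \mathrm e^{Lk\,v(J)}\prod_{xy\in E(J)}\frac{\mathrm e^{-L}}{\theta_{xy}}.$$
By (6), every factor in the product is at least $1$. Since $J$ is a union of $k$ forests, it is covered by $k$ of its spanning trees. Taking the tree $T$ with the largest product, we get
$$W(J)\le \mathrm e^{Lk\,v(J)}\prod_{xy\in E(T)}\frac{\mathrm e^{-Lk}}{\theta_{xy}^k}\le m\prod_{xy\in E(T)}\frac{B}{(w_xw_y)^3}=:\phi(T).$$
Applying this to each component of $J_\pi$ gives
$$W(J_\pi)\le\sum_{F\subseteq J_\pi}\ \prod_{T\text{ a component of }F}\phi(T),$$
where $F$ ranges over forests without isolated vertices, including the empty forest.

Let $\hom(T)$ be the number of homomorphisms $T\to H^*$ that keep every vertex in its cell. By (9),
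$$\Pr(F\subseteq J_\pi)\le\prod_{T\text{ a component of }F}\Big(\hom(T)\prod_{x\in V(T)}\frac{w_x}B\Big).$$
We take expectations, drop the requirement that the components be disjoint, and use $\prod(1+a_T)\le\exp\sum a_T$. This yields
$$\ln\mathbb E\,W(J_\pi)\le\sum_T\phi(T)\hom(T)\prod_{x\in V(T)}\frac{w_x}B\le\frac mB\sum_T\hom(T)\prod_{xy\in E(T)}(w_xw_y)^{-2},\tag{10}$$
where $T$ ranges over the subtrees of $H^*$ with at least one edge.

For an oriented edge $uv$ of $H^*$, let $Q_{uv}$ count the oriented edges of $H^*$ from the cell of $u$ to the cell of $v$. Then $\sum Q_{uv}\le Q$. Choose an oriented edge $uv$ of $T$, and regard $T-uv$ as two trees rooted at $u$ and $v$. Write $y^-$ for the parent of a non-root vertex $y$. Once $y^-$ has been mapped, there are at most $w_{y^-}$ possible images for $y$. Hence the term of $T$ in the last sum of (10) is at most
$$\frac{Q_{uv}}{(w_uw_v)^2}\prod_{y\in V(T)\setminus\{u,v\}}\frac1{4w_{y^-}}.$$

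For every vertex $x$, the sum of $\prod_{y\ne x}1/(4w_{y^-})$ over all subtrees of $H^*$ rooted at $x$ is at most $2$. This follows by induction on the allowed height, because $\big(1+\frac2{4w_x}\big)^{w_x}<2$. So the last sum in (10) is at most $4Q/(4d^2)^4$, which is at most $B^2$ by (7). This proves (8).

**Step 4: the union bound.** Apply Lemma 4 to the random edge set $S=\pi(H^*)$, with $s=dn$, $\Lambda=mB=n/m^{19}$ and $h=m^7$. For a cell-preserving permutation $\sigma$ we have $\sigma(H^*)\cap\pi(H^*)=\pi(J_{\sigma^{-1}\pi})$, and $\sigma^{-1}\pi$ is again uniform. So (8) gives both hypotheses of the lemma.

Since $r^2/(32dn)\ge2n/m^5$, the failure probability is at most
$$\exp\Big(h\Big(3+\frac n{m^{12}}-\frac{2n}{m^5}\Big)\Big)\le \mathrm e^{-m^2n}.$$

Outside the failure event, some $\pi$ maps all but at most $r$ edges of $H^*$ into $G$. Discard one end of each missing edge. Every edge of $H$ outside $H^*$ with no discarded end has $p_{xy}=1$, so its image is present. Thus $\pi$ embeds the undiscarded part of $H$. The number of discarded vertices is at most
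$$(t(d+1)+3)\,r\le n/m\le n^{1-1/d}/d^2.$$

There are at most $n^{2dn}\le \mathrm e^{2mn}$ graphs $H$ to consider, and $\mathrm e^{2mn-m^2n}<1/(d+1)$. So some $G$ satisfies (4) and works for all of them. ∎

**Proof of Theorem 2(a) and the upper bound in Theorem 3.** For bounded $d$, use the theorem of Chen, Hou and Liu and enlarge $C$. Now let $d$ be large. If $n\le2d^{600}$, then $n^{1/d}=1+O(\ln d/d)$, and $K_n$ suffices.

Otherwise the number $n'$ in Lemma 6 is at least $d^{600}$. Take the profile on $n'$ vertices with one type and $g\equiv0$, so that $\rho=1/2$. By Lemma 5, every $n'$-vertex graph of density at most $d$ is $0$-admissible. Proposition 7(A) and Lemma 6 give Theorem 2(a). The upper bound in Theorem 3 follows, since $D$-degenerate graphs have density at most $D$. ∎

## 5. A cheaper host for degenerate graphs

**Proposition 8.** *For every $\xi>0$ and every sufficiently large $d$ there is $L$ with the following property. For all sufficiently large $n$ there is a profile with $\rho\le\gamma+\xi$ for which every $n$-vertex $d$-degenerate graph is $L$-admissible.*

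Proposition 8, Proposition 7(B) and Lemma 6 together give
$$f^*(n,d)\le\big(1+O(\tfrac{\ln d}d)\big)(\gamma+\xi)\,n^{2-1/d}$$
for large $d$ and sufficiently large $n$. Since $\xi$ is arbitrary, this is the upper bound in Theorem 1. It remains to prove the proposition.

The idea is to make the host denser on early vertices and sparser on late ones. Early vertices then have negative cost, and they pass the saving to their descendants as credit. We shall order the vertices so that almost all of them receive enough credit in time.

### 5.1 The cost function

For $0<x<1$, let $\kappa(x)=-x\ln x/(1-x)$. This is the average of $1+\ln y$ over $[x,1]$, so $y_0=\mathrm e^{\kappa(x)-1}$ lies in $[x,1]$. Splitting the integral at $y_0$ gives
$$\int_x^1\mathrm e^{-\min\{\kappa(x),\,1+\ln y\}}\,dy=\mathrm e^{-\kappa(x)}+\frac{\kappa(x)-2-\ln x}{\mathrm e}.$$
Termwise integration gives $\mu:=\int_0^1\kappa=\pi^2/6-1$. Therefore
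$$\iint_{0<x<y<1}\mathrm e^{-\min\{\kappa(x),\,1+\ln y\}}\,dx\,dy=\gamma.\tag{11}$$

To bound $\gamma$, termwise integration also gives $\int_0^1\kappa^2=\pi^2/3-4\zeta(3)+2$, so $\int_0^1(\kappa-\mu)^2<0.0658$. The function $(\mathrm e^u-1-u)/u^2$ is increasing, and $u=\mu-\kappa(x)$ is at most $\mu$. Hence
$$\int_0^1\mathrm e^{-\kappa}\le \mathrm e^{-\mu}\Big(1+0.0658\,\frac{\mathrm e^\mu-1-\mu}{\mu^2}\Big)<0.5465.$$
As $(2-\pi^2/6)/\mathrm e>0.1306$, we obtain $\gamma<0.416$.

Now we discretise. For an integer $N$ and $j\in[N]$, let $a_j$ be the average of $1+\ln y$ over $[(j-1)/N,j/N]$. The $a_j$ increase and sum to zero. Put
$$b_i=\frac{a_i+\dots+a_N}{N-i+1}=-\frac{a_1+\dots+a_{i-1}}{N-i+1},\qquad c(i,j)=c(j,i)=\min\{b_i,a_j\}\quad(i\le j).$$
Then $0=b_1\le\dots\le b_N$, and $b_i=\kappa((i-1)/N)$ for $i>1$.

The average of $1+\ln y$ over $[0,j/N]$ is $\ln(j/N)$, so $a_j\ge\ln(j/N)$. Hence $\mathrm e^{-c(\lceil Nx\rceil,\lceil Ny\rceil)}\le1/y$ for $x<y$. By (11) and dominated convergence,
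$$\gamma_N:=\frac1{2N^2}\sum_{i,j\in[N]}\mathrm e^{-c(i,j)}\longrightarrow\gamma\qquad(N\to\infty).$$

### 5.2 Proof of Proposition 8

**The profile.** Choose constants in the following order.

1. Choose $N$ with $\gamma_N<\gamma+\xi/3$, and put $A=\max\{1,|a_1|,\dots,|a_N|\}$.
2. Choose $0<\varepsilon<1/6$ so that $\delta=6A\varepsilon$ satisfies $\mathrm e^\delta\gamma_N<\gamma+2\xi/3$. Put $M=2A/\varepsilon$.
3. Choose an integer $K\ge2$ with $2\mathrm e^M/K<\xi/3$.
4. Choose an integer $s$ sufficiently large, and $\eta>0$ sufficiently small, in terms of $N$ and $K$.

Then let $d$, and afterwards $n$, be sufficiently large.

There is a type $(j,\beta)$ for each *layer* $j\in[N]$ and each *block* $\beta\in[K]$. Each has size $\lfloor(1-1/K)n/(NK)\rfloor$. All other vertices have a special type $*$. Since $d$ is large, every type has at least $n/d$ vertices.

Call a pair of types *cheap* if one of them is $*$ or they have the same block. Cheap pairs have cost $-M$. Any other pair, with layers $i$ and $j$, has cost $c(i,j)-\delta$. All costs are at most $A-\delta$. At most $4n^2/K$ ordered pairs of vertices are cheap, so
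$$\rho\le \mathrm e^\delta\gamma_N+2\mathrm e^M/K\le\gamma+\xi.$$

By Lemma 5, it suffices to assign types satisfying (3) to an arbitrary $n$-vertex $k$-degenerate graph $H'$.

**Parents and descendants.** Fix an order of $V(H')$ in which every vertex has at most $k$ earlier neighbours. The edges from $v$ to these neighbours are the *back-edges* of $v$. Split the order into $s$ intervals of nearly equal size. Let $Y_0$ be the set of vertices of degree greater than $k/\eta$, so that $|Y_0|\le2\eta n$.

Call $u$ a *parent* of $v$ if $uv$ is a back-edge of $v$, the two vertices lie in different intervals, and neither lies in $Y_0$. Define ancestors and descendants by transitivity. A chain of parents has at most $s$ vertices. So a vertex and its descendants number at most
$$\Delta=\sum_{i=0}^{s-1}(k/\eta)^i,$$
which does not depend on $n$.

**The schedule.** We *place* the vertices one at a time, each after all its parents. The $p$th vertex placed gets layer $\lceil pN/n\rceil$. Every vertex has a *credit*, initially $0$. When $u$ is placed in layer $j$, it is *charged*
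$$\chi(u)=\min\{\text{credit of }u,\ a_j\}.$$
Its *surplus* is its credit minus $\chi(u)$, which is nonnegative.

A vertex is *waiting* if it has at least $\varepsilon k$ unplaced parents. It is *needy* if it is waiting and has credit less than $A$.

*Phase 1* lasts while at least $\eta n$ vertices are needy. At each step, let $P$ be a set of $\lceil\eta n\rceil$ needy vertices with the smallest credits. By double counting, some unplaced vertex is a parent of at least $\varepsilon\eta k$ members of $P$. Moving repeatedly to an unplaced parent, we reach an unplaced vertex $u$ whose parents are all placed and which has at least $\varepsilon\eta k$ descendants in $P$. Place $u$, and share its surplus equally among these descendants.

In *Phase 2*, place the remaining vertices in any order that respects parents, and throw away their surpluses.

Credits of unplaced vertices never decrease, so the set of needy vertices only shrinks. By induction, all credits lie in $[0,2A]$ and every share is at most $\varepsilon$. Indeed, a share is at most $3A/(\varepsilon\eta k)\le\varepsilon$ because $k$ is large, and its recipient had credit below $A$. Also $\chi(u)\ge-A$ for every $u$.

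**Claim 1.** *Just before the first vertex of layer $i$ is placed, at most $\lceil\eta n\rceil$ waiting vertices have credit below $b_i-2\varepsilon$.*

*Proof.* In Phase 2 this holds because $b_i\le A$ and fewer than $\eta n$ vertices are needy.

In Phase 1, let $\vartheta$ be the largest credit in the current set $P$. This value never decreases during Phase 1, since the needy set shrinks and credits grow. Only members of $P$ receive shares, so every unplaced vertex has credit at most $\vartheta+\varepsilon$.

No surplus has yet been thrown away. So the total credit of the unplaced vertices equals minus the total charge of the placed ones. Each layer has $n/N+O(1)$ vertices, and the charges in layer $j$ are at most $a_j$. Hence the average credit of the unplaced vertices is at least $b_i-o(1)$ as $n\to\infty$. It follows that $\vartheta\ge b_i-2\varepsilon$. Every waiting vertex outside $P$ has credit at least $\vartheta$, which proves the claim. ∎

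**Assigning types.** Let $Y$ consist of $Y_0$ and all the exceptional vertices in Claim 1, over all $i$. By the choice of $\eta$,
$$|Y|\le2\eta n+N\lceil\eta n\rceil\le\frac n{2NK^2}.$$

Give each of the $s$ intervals an independent uniformly random block. The number of vertices with a given layer and block has mean $n/(NK)+O(1)$ and variance at most $2n^2/s$. By Chebyshev's inequality and the choice of $s$, we can fix the blocks so that all $NK$ of these numbers are at least $(1-\frac1{2K})\frac n{NK}$.

For each $(j,\beta)$ we can therefore give type $(j,\beta)$ to the required number of vertices outside $Y$ that have layer $j$ and block $\beta$. Give type $*$ to all remaining vertices. Note that a back-edge of $v$ that is not cheap joins $v$ to a parent.

**Claim 2.** *If $v$ has exactly $k$ back-edges, their total cost is at most $k\chi(v)$.*

*Proof.* If at least $\varepsilon k$ of them are cheap, the total cost is at most $k(A-\varepsilon M)=-kA\le k\chi(v)$.

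Otherwise $v\notin Y$ and $v$ has more than $(1-\varepsilon)k$ parents, so $v$ is initially waiting. Let $j$ be the layer of $v$. Let $i\le j$ be the layer of the parent whose placement makes $v$ stop waiting. Then $v$ was waiting just before layer $i$ began. As $v\notin Y$, its credit was then at least $b_i-2\varepsilon$. Hence
$$\chi(v)\ge\min\{b_i,a_j\}-2\varepsilon.$$

Fewer than $\varepsilon k$ parents of $v$ lie in layers above $i$. So all but at most $2\varepsilon k$ of the back-edges of $v$ are non-cheap edges to layers $i'\le i$. Each of these costs
$$\min\{b_{i'},a_j\}-\delta\le\chi(v)+2\varepsilon-\delta.$$
Each of the other back-edges costs at most $A-\delta\le\chi(v)+2A-\delta$. The total is at most $k(\chi(v)+2\varepsilon+4A\varepsilon-\delta)\le k\chi(v)$. ∎

**Verifying (3).** Let $J\subseteq H'$ have vertex set $U$. Call a vertex of $U$ *deficient* if fewer than $k$ of its back-edges lie in $J$. The number $z$ of deficient vertices is at most $k\,v(J)-e(J)$. The back-edges in $J$ of a deficient vertex $v$ have total cost at most $kA\le k\chi(v)+2kA$. Together with Claim 2, this gives
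$$g(J)\le k\sum_{v\in U}\chi(v)+2kAz.$$

The charge of a vertex is the credit it received minus its surplus. Transfers inside $U$ cancel, so $\sum_{v\in U}\chi(v)$ is at most the total credit passed into $U$ from outside.

Suppose that $v\in U$ receives credit from an ancestor outside $U$. On a chain of parents from $v$ to that ancestor, some vertex $x\in U$ has a parent outside $U$. This vertex $x$ is deficient, and $v$ is either $x$ or a descendant of $x$. So there are at most $\Delta z$ such vertices $v$, and each has credit at most $2A$. Therefore
$$g(J)\le2kA(\Delta+1)z\le2kA(\Delta+1)\big(k\,v(J)-e(J)\big).$$

This is (3) with $L=2kA(\Delta+1)$, which depends on neither $n$ nor $H'$. This completes the proof of Proposition 8, and hence of Theorem 1. ∎

## References

1. P. Allen, J. Böttcher and A. Liebenau, *Universality for graphs of bounded degeneracy*, arXiv:2309.05468.
2. N. Alon and M. Capalbo, *Optimal universal graphs with deterministic embedding*, Proc. SODA 2008.
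3. N. Alon, M. Capalbo, Y. Kohayakawa, V. Rödl, A. Ruciński and E. Szemerédi, *Universality and tolerance*, Proc. FOCS 2000.
4. N. Alon, N. Dodson, C. Jackson, R. McCarty, R. Nenadov and L. Southern, *Universality for graphs with bounded density*, J. Combin. Theory Ser. B 178 (2026), 245–266.
5. B. Bollobás, *The chromatic number of random graphs*, Combinatorica 8 (1988), 49–55.
6. M. Campos, P. Morris, R. Morris and O. Riordan, *Universality in random graphs via containers*, arXiv:2612.11595.
7. W. Chen, J. Hou and S. Liu, *Optimal spanning universal hypergraphs for bounded density*, arXiv:2612.16442.
8. A. M. Frieze, *On the independence number of random graphs*, Discrete Math. 81 (1990), 171–175.
9. C. St. J. A. Nash-Williams, *Decomposition of finite graphs into forests*, J. London Math. Soc. 39 (1964), 12.
10. O. Riordan, *Spanning subgraphs of random graphs*, Combin. Probab. Comput. 9 (2000), 125–148.
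11. M. Talagrand, *Concentration of measure and isoperimetric inequalities in product spaces*, Publ. Math. IHÉS 81 (1995), 73–205.
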